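\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Clean}{\textsc{Clean}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WR}{WReach}

\title{Computing Near-Optimal Distance Colorings on\\ Minor-Free and Bounded-Expansion Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance-$d$ coloring} of a graph $G$ is a proper coloring of its power $G^d$.
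We determine, up to lower-order terms in the exponent, how far the chromatic number of a power of a sparse graph can be from its linear programming relaxation.
For every class of bounded expansion and every fixed $d$, we prove
\[\chi(G^d)\le \chi_f(G^d)+\chi_f(G^d)^{1/2+o(1)},\]
and we give an expected polynomial-time algorithm that rounds any fractional coloring with this error.
The exponent $1/2$ is best possible, already for cubes of planar graphs.

The same exponent is the threshold of approximability.
On graphs excluding a fixed minor, we can find a distance-$d$ coloring with $q+q^{1/2+o(1)}$ colors, or conclude that $q$ colors do not suffice, in expected time $2^{O(\sqrt q)}n^{O(1)}$.
In contrast, for infinitely many fixed $q$, it is \NP-hard to distinguish $\chi(G^d)\le q$ from $\chi(G^d)>q+\Omega(\sqrt q/\log^3q)$.
This holds on planar graphs for every $d\ge3$, and on $K_5$-minor-free graphs for $d=2$.
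We also obtain an expected polynomial-time algorithm that uses $(1+o(1))\chi(G^d)$ colors on every proper minor-closed class.
\end{abstract}

\section{Introduction}

In the \emph{$d$-th power} $G^d$ of a graph $G$, two distinct vertices are adjacent when their distance in $G$ is at most $d$.
Proper colorings of $G^d$ are called \emph{distance-$d$ colorings}, or \emph{square colorings} if $d=2$.
They model frequency assignment when interference reaches beyond direct neighbors.
Even on planar graphs, the number of colors they need is unbounded.

Much of the combinatorial work on these colorings concerns bounds in terms of the maximum degree $\Delta$.
Wegner~\cite{Wegner} conjectured that $\lfloor3\Delta/2\rfloor+1$ colors suffice for the square of a planar graph with $\Delta\ge8$.
Havet, van den Heuvel, McDiarmid, and Reed~\cite{HHMR} proved this asymptotically, and Lu and Wang~\cite{LW} recently proved it for all large $\Delta$.
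Agnarsson and Halld\'orsson~\cite{AH} showed that $O(\Delta^{\lfloor d/2\rfloor})$ colors suffice for all powers of planar graphs.
Such bounds describe the worst graph of a given degree.
For a particular input they can be far from the optimum, which for squares may be as small as $\Delta+1$.

Finding the optimum is expensive.
It can be done in polynomial time on graphs of bounded treewidth~\cite{ZKN}.
Agrawal, Marx, Neuen, and Slusallek~\cite{AMNS} showed that square coloring of planar graphs is \NP-hard for each fixed number $q\ge4$ of colors, and they gave a $2^{O(n^{2/3}\log n)}$ time algorithm.
They also asked about the complexity of the problem on minor-free graphs and for $d\ge3$.
We consider all of these settings and ask how close to the optimum an efficient algorithm can get.
As far as we know, only constant-factor approximations have been published, even for planar squares and cubes.

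The natural lower bound to compare with is the fractional chromatic number $\chi_f$.
For line graphs of multigraphs, Kahn~\cite{Kahn} proved that $\chi=(1+o(1))\chi_f$, and the Goldberg--Seymour conjecture, proved by Chen, Jing, and Zang~\cite{CJZ}, bounds the difference by one.
The results of~\cite{HHMR,LW} on planar squares are obtained by a reduction to edge coloring.
That reduction uses the fact that few vertices have three neighbors of large degree, which fails in general minor-closed classes.
Our main result does not need it.
It holds for all powers and all classes of bounded expansion, which include every proper minor-closed class.

\begin{theorem}\label{thm:main}
Let $\CC$ be a class of bounded expansion, let $d\ge2$, and let $\eps>0$. Every $G\in\CC$ satisfies
\[\chi(G^d)\le\chi_f(G^d)+O\big(\chi_f(G^d)^{1/2+\eps}\big).\]
Moreover, given $G$ and a fractional coloring of $G^d$ of weight $Q$, a coloring of $G^d$ with $Q+O(Q^{1/2+\eps})$ colors can be computed in expected polynomial time.
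\end{theorem}

The hidden constants depend only on $\CC$, $d$ and $\eps$. In particular, the error does not grow with the number of vertices.
On minor-free graphs a nearly optimal fractional coloring can be found with known techniques, and this gives an approximation scheme.

\begin{theorem}\label{thm:alg}
Fix a graph $H$, an integer $d\ge2$, and $\eps>0$, and let the input $G$ be $H$-minor-free.
\begin{enumerate}[label=(\alph*),nosep]
\item Given $k\ge1$, a coloring of $G^d$ with $(1+1/k)\chi(G^d)+O(\chi(G^d)^{1/2+\eps})$ colors can be computed in expected time $2^{O(k)}n^{O(1)}$.
\item Given $q$, in expected time $2^{O(\sqrt q)}n^{O(1)}$ one can either color $G^d$ with $q+O(q^{1/2+\eps})$ colors or conclude that $\chi(G^d)>q$.
\end{enumerate}
\end{theorem}

Taking $k=\lceil\log n\rceil$ in (a) gives $(1+o(1))\chi(G^d)$ colors in expected polynomial time, where the $o(1)$ term vanishes as $\chi(G^d)\to\infty$.

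In view of the Goldberg--Seymour bound, one might expect the square root to be an artifact of the proof.
We show that it is not. Let $\CC_d$ be the class of planar graphs if $d\ge3$, and the class of $K_5$-minor-free graphs if $d=2$.

\begin{theorem}\label{thm:gap}
For every $d\ge2$, there are graphs $G\in\CC_d$ with arbitrarily large $Q=\chi_f(G^d)$ and $\chi(G^d)\ge Q+\Omega(\sqrt Q/\log^3Q)$.
\end{theorem}

The obstacle is not specific to linear programming either.

\begin{theorem}\label{thm:hard}
For every $d\ge2$ there is an $\alpha>0$ such that, for infinitely many fixed $q$, it is \NP-hard to distinguish graphs $G\in\CC_d$ with $\chi(G^d)\le q$ from those with $\chi(G^d)>q+\alpha\sqrt q/\log^3q$.
\end{theorem}

Thus, for large fixed $q$, an additive error of $q^{1/2+\eps}$ is achievable in polynomial time, while an error of $q^{1/2-\eps}$ is in general \NP-hard to achieve.
Dvo\v r\'ak and Kawarabayashi~\cite{DK} proved additive inapproximability for ordinary coloring of minor-free graphs.
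There the excluded minor has to grow with the error, whereas here the class is fixed.

\subsection{Our Techniques}

\paragraph{Sampling without a union bound.}
Scale a fractional coloring of weight $q$ to a random independent set, and draw $q$ samples from it.
A given clique is then hit the expected number of times up to an error of about $\sqrt q$.
Since the graph may be arbitrarily large compared to $q$, some cliques will be much worse.
We therefore let every location use its own sequence of $q$ samples, and require only that neighboring locations agree in most positions.
The sequences are obtained by repeated halving, as in linear discrepancy~\cite{LSV}.
Each halving step uses a constrained random walk in the spirit of Bansal~\cite{Bansal} and Lovett and Meka~\cite{LM}.
In our version, each location runs its own walk and all walks share the same noise.
Each walk is projected so that the few quantities relevant to it do not change to first order.
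The remaining second-order changes are essentially deterministic, so no tail bound in terms of $q$ is needed.

\paragraph{Repairing small groups.}
Using weak reachability~\cite{KY,Zhu}, we organize the vertices into a forest of nested cliques of $G^d$.
Sampling supplies every clique with a palette that is short by at most $O(\sqrt q\log^2q)$ colors.
This is not yet enough.
A large clique can consist of many small ones, and these may all be left without any color.
We let uncolored vertices take random spare colors of a clique above them, and uncolor the vertices that are in the way.
This starts chains of recolorings.
The number of vertices involved can grow in every step, but the probability that a prescribed color follows a prescribed chain decays much faster.
A nested schedule with a constant number of rounds ends almost all chains, at the price of a factor $q^\eps$ in the error.

\paragraph{Lower bounds.}
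We force almost every color to evaluate a planar circuit, and we prescribe for each gate the number of colors for which it is true.
The circuit computes linear forms of a vector in $\ZZ_3^k$, and each form has to take its three values equally often.
By Parseval's identity, $3^{k-1}$ vectors cannot balance all nonzero forms. This is the classical Hadamard lower bound in discrepancy theory (see~\cite{Spencer}).
Each form depends on only $O(k^3)$ gates, so few extra colors do not help.
If the multiples of one form are left untested, almost all colors have to agree on its value.
We use this value as the color of a vertex in an instance of \textsc{Planar $3$-Coloring}.
The value is stored as a sum of shares, as in private circuits~\cite{ISW}, so that the prescribed numbers do not depend on it.

\subsection{Structure of the Paper}
Section~\ref{sec:prelim} collects notation and the results we use.
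Section~\ref{sec:sampling} contains the sampling argument, and Section~\ref{sec:rounding} proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:alg} is derived in Section~\ref{sec:alg}.
The two lower bounds are proved in Section~\ref{sec:lower}, which is independent of Sections~\ref{sec:sampling}--\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basics.}
Graphs are finite and simple, $n$ is the number of vertices, and $[q]=\{1,\dots,q\}$.
A \emph{fractional coloring} assigns nonnegative weights to independent sets so that the sets containing any given vertex have total weight at least $1$.
Its \emph{weight} is the sum of all weights, and $\chi_f$ is the least possible weight.
As an input, it is given by the list of sets with positive rational weight.
Every clique has at most $\chi_f$ vertices, and $\chi_f\le\chi$.
A graph with an orientation of out-degree at most $D$ can be colored greedily with $2D+1$ colors.
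Our randomized algorithms always give correct answers; only their running time is random.

\paragraph{Sparse graphs.}
Let $\prec$ be a linear order on $V(G)$.
The set $\WR_r[v]$ consists of all $z$ joined to $v$ by a path of length at most $r$ on which $z$ is the smallest vertex. It contains $v$.
Concatenating paths gives
\begin{equation}\label{eq:concat}
z,z'\in\WR_r[v]\text{ and }z\preceq z'\quad\Longrightarrow\quad z\in\WR_{2r}[z'].
\end{equation}
The following property characterizes bounded expansion, and the reader may take it as the definition.
Every proper minor-closed class has bounded expansion~\cite{Sparsity}.

\begin{theorem}[\cite{Zhu,Dvorak}]\label{thm:order}
For every class $\CC$ of bounded expansion and every $r$, there are a constant $c$ and a polynomial-time algorithm that, given $G\in\CC$, computes an order with $|\WR_r[v]|\le c$ for all $v$.
\end{theorem}

\paragraph{The local lemma.}
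We use the symmetric Lov\'asz Local Lemma in its algorithmic form.

\begin{theorem}[\cite{MT}]\label{thm:lll}
Consider finitely many events, each determined by some of finitely many independent random variables.
Suppose each event has probability at most $p$ and shares variables with at most $D$ others, where $ep(D+1)\le1$.
Then some outcome avoids all events.
It can be found in expected polynomial time if the variables can be sampled and the events can be checked in polynomial time.
\end{theorem}

\section{Locally Consistent Sampling}\label{sec:sampling}

The goal of this section is the following lemma. Its error bound is independent of the sizes of $\Gamma$ and $\Omega$.

\begin{lemma}\label{lem:sampling}
Let $\Gamma$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, and let $q\ge2$ be an integer.
Let $(\Omega,\mu)$ be a finite probability space with an event $A_x$ for each $x\in V(\Gamma)$.
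There are sequences $\omega_x\in\Omega^q$ for $x\in V(\Gamma)$ such that, for some $L=O(\sqrt q\log q\log\Delta)$,
\begin{enumerate}[label=(\alph*),nosep]
\item the number of $i$ with $\omega_x(i)\in A_x$ differs from $q\mu(A_x)$ by at most $L$, and
\item for each edge $xy$, the sequences $\omega_x$ and $\omega_y$ differ in at most $L$ positions.
\end{enumerate}
They can be computed in expected time polynomial in $q$ and the input size.
\end{lemma}

We first show how to perform a single halving step.

\begin{lemma}\label{lem:balance}
Let $\Gamma$ have maximum degree at most $3$, let $N\ge2$, and let each vertex $x$ be given at most four vectors in $[-1,1]^N$.
In expected polynomial time one can find $s_x\in\{-1,1\}^N$ for $x\in V(\Gamma)$ with the following properties.
We have $|\langle a,s_x\rangle|=O(\sqrt N)$ for each vector $a$ given to $x$.
For each edge $xy$, the vectors $s_x$ and $s_y$ differ in $O(\sqrt N\log N)$ positions.
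\end{lemma}

\begin{proof}
Every vertex maintains a point $p_x\in(-1,1)^N$, initially $0$.
Let $\phi(t)=\sqrt{1-t^2}$ and $\psi(t)=\sqrt{t^2+1/N}$. For vertices $x$ and edges $xy$, define
\[\Phi_x=\sum_{i}\phi(p_x(i)),\qquad \Psi_{xy}=\sum_i\psi\big(p_x(i)-p_y(i)\big).\]
Let $\delta=1/(|V(\Gamma)|N^{C})$ for a large constant $C$.
We perform $T=\lceil\delta^{-2}\ln N\rceil$ steps of the following form.

Let $D_x$ be the diagonal matrix with entries $\sigma_x(i)=1-p_x(i)^2$.
Consider the vectors given to $x$, together with the gradients with respect to $p_x$ of $\Phi_x$ and of $\Psi_{xy}$ for the neighbors $y$ of $x$.
Multiply these at most eight vectors by $D_x$, and let $R_x$ be the orthogonal projection onto their span.
Choose a single uniformly random $\xi\in\{-1,1\}^N$ and, simultaneously for all $x$, add to $p_x$ the vector
\[u_x=\delta D_x(I-R_x)\xi.\]
Since $|u_x(i)|\le\delta\sqrt N\,\sigma_x(i)$, the points stay in the open cube, and $\sigma_x(i)$ changes by a factor between $1-3\delta\sqrt N$ and $1+3\delta\sqrt N$.
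By construction, $u_x$ is orthogonal to each of the eight vectors we started with.
Hence $\langle a,p_x\rangle$ remains $0$ for the given vectors $a$, and the first-order terms in the Taylor expansions of all $\Phi_x$ and $\Psi_{xy}$ vanish.
The third-order remainders are at most $\delta^3N^{O(1)}$, because $|\phi'''(t)|\le3(1-t^2)^{-5/2}$ and $|\psi'''(t)|\le3N$.

We next bound the expected second-order terms.
Write $r_x(i)=\|R_xe_i\|^2$, so that $\sum_ir_x(i)\le8$.
We have $\mathbb E[u_x(i)^2]=\delta^2\sigma_x(i)^2(1-r_x(i))$ and $\phi''(t)(1-t^2)^2=-\phi(t)$.
The expected second-order term of $\Phi_x$ is therefore
\[-\frac{\delta^2}2\sum_i\phi(p_x(i))(1-r_x(i))\le-\frac{\delta^2}2(\Phi_x-8).\]
For an edge $xy$, let $t_i=p_x(i)-p_y(i)$. As $|\sigma_x(i)-\sigma_y(i)|\le2|t_i|$, we get
\[\mathbb E\big[(u_x(i)-u_y(i))^2\big]=\delta^2\|\sigma_x(i)(I-R_x)e_i-\sigma_y(i)(I-R_y)e_i\|^2\le3\delta^2\big(4t_i^2+r_x(i)+r_y(i)\big).\]
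The function $\psi''=1/(N\psi^3)$ satisfies $0\le\psi''(t)\le\sqrt N$ and $t^2\psi''(t)\le1/\sqrt N$.
So the expected second-order term of $\Psi_{xy}$ is at most $\frac32\delta^2(4\sqrt N+16\sqrt N)=30\delta^2\sqrt N$.

Initially $\Phi_x=N$ and $\Psi_{xy}=\sqrt N$. Unrolling the two recurrences gives, after $T$ steps,
\[\Phi_x\le8+(1-\delta^2/2)^TN+Y_x+1,\qquad\Psi_{xy}\le\sqrt N+30\delta^2T\sqrt N+Y_{xy}+1.\]
Here the last summand covers the Taylor remainders.
Each of $Y_x,Y_{xy}$ is a sum of $T$ martingale differences bounded by $\delta^2N^{O(1)}$, so its variance is at most $\delta^2N^{O(1)}$.
By Chebyshev's inequality and the choice of $\delta$, with probability at least $1/2$ all of them are at most $1$.
In that case $\Phi_x=O(\sqrt N)$ and $\Psi_{xy}=O(\sqrt N\log N)$ for all vertices and edges. Otherwise we start again.

Let $s_x$ be the sign vector of $p_x$, with ties broken arbitrarily.
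Since $1-|t|\le\phi(t)$, we have $\|s_x-p_x\|_1\le\Phi_x$.
Thus $|\langle a,s_x\rangle|\le\Phi_x$ and $\|s_x-s_y\|_1\le\Phi_x+\Psi_{xy}+\Phi_y$.

For the running time, note that $T$ is polynomial and that always $\sigma_x(i)\ge(1-3\delta\sqrt N)^T$.
Hence polynomially many bits suffice to represent the points and gradients so that rounding changes each tracked quantity by at most $\delta^3$ per step.
Such errors are absorbed in the same way as the Taylor remainders.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Replace every vertex $x$ by a binary tree with root $x$, depth at most $\lceil\log\Delta\rceil$, and one leaf for each incident edge.
Let each original edge join the corresponding leaves, and give the new vertices the empty event.
The new graph has maximum degree at most $3$, and original neighbors are at distance $O(\log\Delta)$ in it.
So it suffices to obtain $L=O(\sqrt q\log q)$ for graphs of maximum degree at most $3$.

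Let $j=\lceil\log|\Omega|\rceil$.
Start by giving all vertices the same sequence of length $2^jq$, in which the number of occurrences of each $\omega\in\Omega$ is within $1$ of $2^jq\mu(\omega)$.
Let $L_N$ denote the largest error in (a) and (b) when the sequences have length $N$, with $N$ in place of $q$. Then $L_{2^jq}\le2^j$.

Suppose the sequences have length $2N$.
At a vertex $x$, consider the set of positions where $\omega_x$ lies in $A_x$, and for each neighbor $y$ the set of positions where $\omega_x$ and $\omega_y$ differ.
For each of these at most four sets $S$, give $x$ the vector $a_S$ with $a_S(i)=|S\cap\{2i-1\}|-|S\cap\{2i\}|$.
Apply Lemma~\ref{lem:balance}, and let $x$ keep position $2i-1$ if $s_x(i)=1$ and position $2i$ otherwise.
Then $x$ keeps exactly $(|S|+\langle a_S,s_x\rangle)/2$ positions of $S$.
The new sequences of adjacent $x,y$ can differ at $i$ only if $s_x(i)\ne s_y(i)$ or if $x$ kept a position where they differed before.
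Therefore $L_N\le L_{2N}/2+O(\sqrt N\log N)$, and
\[L_q\le1+\sum_{h\ge0}2^{-h}\cdot O\big(\sqrt{2^hq}\log(2^hq)\big)=O(\sqrt q\log q).\qedhere\]
\end{proof}

\section{Rounding on Graphs of Bounded Expansion}\label{sec:rounding}

This section proves Theorem~\ref{thm:main}.
Fix $G\in\CC$, an order with $|\WR_{4d}[v]|\le c$ for all $v$, and a fractional coloring of $G^d$ of weight $Q$.
Put $q=\lceil Q\rceil$ and $b=(d+2)^c$. Constants may depend on $c$, $d$ and $\eps$.

Closed neighborhoods of $G$ are cliques in $G^d$.
So $G$ has maximum degree less than $q$, and every ball of radius $d$ has at most $q^d$ vertices.
Greedy coloring thus settles the case where $q$ is bounded by a constant, and the case $q\ge n$ is trivial.
We assume from now on that $q<n$ and that $q$ is sufficiently large.

\subsection{Profiles and Drafts}

The \emph{profile} of a vertex $v$ is the sequence of pairs $(z,\dist(v,z))$ for $z\in\WR_d[v]$, in increasing order of $z$.
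It has at most $c$ \emph{entries}, and the last one is $(v,0)$.
We call $z$ the \emph{hub} of an entry $(z,a)$, and we call the entry \emph{near} if $2a\le d$.
Two entries $(z,a)$ and $(z,a')$ with the same hub \emph{clash} if $a+a'\le d$.
Distinct vertices are adjacent in $G^d$ if and only if their profiles have clashing entries.
One direction is the triangle inequality. For the other, take the smallest vertex of a shortest path as the hub.

A \emph{node} is a prefix of a profile that contains a near entry.
For a node $\pi$, let $V_\pi$ be the set of vertices whose profile begins with $\pi$.
These vertices share a near entry, so $V_\pi$ is a clique of $G^d$.
Under the prefix relation the nodes form a rooted forest.
Roots have depth $0$, all depths are less than $c$, and the leaves are the full profiles.
The \emph{path of $v$} leads from a root to the profile of $v$, and $v$ \emph{belongs} to the tree containing this path.
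If a node ends with hub $y$, then by~\eqref{eq:concat} all its hubs lie in $\WR_{2d}[y]$. Consequently,
\begin{equation}\label{eq:b}
\text{at most $b$ nodes end with any given hub.}
\end{equation}

A root \emph{owns} all of its entries, and every other node owns only its last entry.
Two distinct nodes are \emph{rivals} if they own clashing entries.
Nodes on a common path own entries with different hubs, so they are never rivals.
Hence, for rivals $\pi,\pi'$, the sets $V_\pi$ and $V_{\pi'}$ are disjoint and completely adjacent in $G^d$.
By~\eqref{eq:b}, a non-root node has at most $b$ non-root rivals, and a root has at most $cb$ non-root rivals.

We work with partial colorings in which the color of a vertex is guaranteed to be safe only along an initial part of its path.

\begin{definition}
A \emph{draft} declares some vertices \emph{discarded}, and gives every other vertex a color in $[q]$ and a \emph{position}, which is a node on its path.
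The \emph{palette} $P(\pi)$ is the set of colors of the vertices positioned at $\pi$ or below it. We require that
\begin{enumerate}[label=(D.\arabic*),nosep]
\item\label{d1} vertices belonging to the same tree have different colors, and
\item\label{d2} rivals have disjoint palettes.
\end{enumerate}
The \emph{deficit} of $\pi$ is $|V_\pi|-|P(\pi)|$. A draft is \emph{final} if all positions are leaves.
\end{definition}

By~\ref{d1}, the deficit of $\pi$ counts the vertices of $V_\pi$ that are discarded or positioned strictly above $\pi$.
A final draft properly colors the vertices that are not discarded.
Indeed, adjacent vertices have clashing entries, and these are owned by nodes on their paths.
If the two nodes coincide then~\ref{d1} applies, and otherwise~\ref{d2} applies.

The proof of Theorem~\ref{thm:main} consists of the next two lemmas.

\begin{lemma}\label{lem:initial}
A draft in which every node has deficit $O(\sqrt q\log^2q)$ can be computed in expected polynomial time.
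\end{lemma}

\begin{lemma}\label{lem:repair}
Given a draft in which every node has deficit at most $L$, where $L$ is a positive integer, one can compute in expected polynomial time a final draft with $O(Lq^{\eps})$ discarded vertices in each tree.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the two lemmas, the second with $\eps/2$ in place of $\eps$.
We obtain a final draft with at most $M=O(q^{1/2+\eps})$ discarded vertices per tree.
It remains to color these with new colors.

Adjacent discarded vertices $u,v$ have clashing entries with some hub $z$, and at least one of the two entries is near.
Say the entry of $u$ is near, and orient the edge from $v$ to $u$.
The prefix of the profile of $u$ that ends with $z$ is a node.
By~\eqref{eq:b}, at most $cb$ nodes end with a hub of $v$, so the out-neighbors of $v$ belong to at most $cb$ trees.
Thus all out-degrees are at most $cbM$, and $2cbM+1$ new colors suffice.
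\end{proof}

\subsection{The Initial Draft}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Divide the weights of the fractional coloring by $q$ and give the remaining probability to the empty set.
Then remove each vertex from some of the sets until it is covered with probability exactly $1/q$.
This splits at most one set per vertex.
We get a distribution $\mu$ on a list $\Omega$ of independent sets of $G^d$.
For a node $\pi$, let $A_\pi$ be the event that the set meets $V_\pi$.
As $V_\pi$ is a clique, $q\mu(A_\pi)=|V_\pi|$.

Let $\Gamma$ have a vertex for every node and for every hub.
Join each node to its ancestors and to the hubs of all its entries, and give the hubs the empty event.
A hub occurs in at most $q^d$ profiles and a node has at most $cq$ descendants, so $\Gamma$ has maximum degree $q^{O(1)}$.
Apply Lemma~\ref{lem:sampling} and obtain $L=O(\sqrt q\log^2q)$. Define
\[P'(\pi)=\{i\in[q]\mid \omega_\pi(i)\in A_\pi,\text{ and }\omega_\pi(i)=\omega_x(i)\text{ for all ancestors and hubs $x$ of }\pi\}.\]
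Then $|P'(\pi)|\ge|V_\pi|-(2c+1)L$, and $P'(\pi)$ is contained in $P'$ of the parent of $\pi$.
Suppose $\pi$ and $\pi'$ are siblings or rivals.
They have a common hub, so a common element of $P'(\pi)$ and $P'(\pi')$ would give one independent set meeting both $V_\pi$ and $V_{\pi'}$.
This is impossible, because these sets are disjoint and completely adjacent.

Now process the nodes from the leaves upward.
At $\pi$, give the still uncolored vertices of $V_\pi$ distinct colors from $P'(\pi)$ that are not yet used on $V_\pi$, and position them at $\pi$.
Stop when the vertices or the colors run out.
At the end, discard all uncolored vertices.
By induction, the colors used on $V_\pi$ after processing $\pi$ are distinct, lie in $P'(\pi)$, and number $\min\{|V_\pi|,|P'(\pi)|\}$.
Hence we have a draft with deficits at most $(2c+1)L$.
\end{proof}

\subsection{Repairing a Draft}

We now prove Lemma~\ref{lem:repair}. For $0\le j<c$, define
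\[\eps_0=\eps/2,\qquad T_j=\lceil2/\eps_j\rceil,\qquad\eps_{j+1}=\frac{\eps_j}{2(T_j+1)},\qquad K_j=\lceil q^{\eps_j}\rceil.\]
The numbers $T_j$ are constants, $K_j^{T_j}\ge q^2$, and $K_j\ge2cb$ since $q$ is large. Let $B=1+c^2b$.

\paragraph{Moves.}
The \emph{pool} of a non-leaf node is the set of vertices positioned at it. We use four kinds of moves.
\begin{itemize}[nosep]
\item Two vertices of the same pool may exchange colors. This changes no palette.
\item A vertex in the pool of $\rho$ may \emph{advance} to its leaf. Its color then \emph{lands} in every node of its path strictly below $\rho$.
\item A vertex positioned at or below $\pi$ may \emph{retreat from $\pi$}. It moves to the parent of $\pi$, or is discarded if $\pi$ is a root. This counts as a \emph{departure} from each node on its path from $\pi$ down to its old position.
\item A vertex in a pool may be \emph{lost}. It is then discarded, and no departure is counted.
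\end{itemize}
All moves preserve~\ref{d1}. A palette gains a color only when the color lands in its node, and no color ever lands in a root.
We start the departure count of each node at its initial deficit.
Then at all times
\begin{equation}\label{eq:count}
\#\{\text{landings in }\pi\}+\#\{v\in V_\pi\text{ positioned strictly above }\pi\}\le\#\{\text{departures from }\pi\}.
\end{equation}
The state is \emph{$(j,m)$-bounded} if every node has had at most $m$ landings and every node of depth at least $j$ has had at most $m$ departures.
The initial state is $(0,L)$-bounded.

\paragraph{A single round.}
A color is \emph{blocked} for a vertex $v$ in the pool of $\rho$ if it has already landed, at any earlier time, in a rival of a node strictly below $\rho$ on the path of $v$.

To keep the procedure local, we partition the nodes into $cb$ \emph{classes}.
Two nodes must be in different classes if the last hub of one lies in $\WR_{4d}[y]$, where $y$ is the last hub of the other.
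By~\eqref{eq:b}, such a partition is found greedily in the order of last hubs.
Suppose two distinct nodes have proper descendants that are rivals.
These descendants end with the same hub $y$, so the last hubs of both nodes lie in $\WR_{2d}[y]$.
By~\eqref{eq:concat}, the two nodes are in different classes.
Thus advances from one pool never block colors in another pool of the same class.

The procedure $\Round(j,m)$ is applied to a $(j+1,m)$-bounded state and has two steps.
\begin{enumerate}
\item Go through the non-leaf nodes $\rho$ of depth $j$, class by class.
While the pool of $\rho$ has more than $K_jm$ vertices, take its smallest vertex $v$.
Draw a color uniformly from the colors of the pool that are not blocked for $v$.
Give this color to $v$, by an exchange if necessary, and let $v$ advance.
When at most $K_jm$ vertices remain, let them all retreat from $\rho$.
\item For every node $\pi$ and every color $\gamma\in P(\pi)$ that landed in a rival of $\pi$ during Step~1, \emph{evict} $\gamma$ from $\pi$.
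This means that the vertex of $V_\pi$ with color $\gamma$ retreats from $\pi$.
A vertex evicted from several nodes retreats from the highest one.
\end{enumerate}

\begin{claim}\label{cl:round}
The procedure $\Round(j,m)$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Each draw is made from at least $K_jm/2$ colors. For each node $\pi$ of depth greater than $j$, at most $m$ draws are made for vertices of $V_\pi$.
\item If $\gamma$ is evicted from $\pi$, then $\gamma$ was in the palette of $\pi$ in the initial draft.
\item The result is a draft, and it is $(j+1,Bm)$-bounded.
\end{enumerate}
\end{claim}

\begin{proof}
In Step~1, colors land only in nodes of depth greater than $j$, and there are no departures from such nodes.
By~\eqref{eq:count}, every node has had at most $m$ landings throughout the round.
This gives the second part of (a).
It also shows that at most $cbm\le K_jm/2$ colors are blocked for any vertex, which gives the first part.

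The blocking rule ensures that a color never lands in two rivals.
So a color evicted from $\pi$ has never landed in $\pi$, and (b) follows.

If two rivals share a color after Step~1, then it landed in one of them in this round, and Step~2 removes it from the other.
Hence~\ref{d2} is restored.
Every departure from $\pi$ in Step~2 is caused by a landing in a non-root rival of $\pi$ or of an ancestor of $\pi$.
There are at most $c\cdot cb\cdot m$ such landings, which proves (c).
\end{proof}

\paragraph{The schedule.}
Put $A_c=1$, and for $j<c$ put
\[A_j=(B+T_jK_j)\,A_{j+1}\,(BA_{j+1})^{T_j}.\]
By downward induction, $A_j=O(q^{\eps_j+2\eps_{j+1}(T_j+1)})=O(q^{2\eps_j})$. In particular, $A_0=O(q^\eps)$.

The procedure $\Clean(c,m)$ does nothing. For $j<c$, the procedure $\Clean(j,m)$ is defined as follows, where $m_i=(BA_{j+1})^im$.
\begin{enumerate}[nosep]
\item For $i=0,\dots,T_j-1$, call $\Clean(j+1,m_i)$ and then $\Round(j,A_{j+1}m_i)$.
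\item Call $\Clean(j+1,m_{T_j})$.
\item Declare all vertices in pools of depth $j$ lost.
\end{enumerate}
The algorithm is the single call $\Clean(0,L)$. It executes a constant number of rounds in total.

\begin{claim}\label{cl:clean}
Applied to a $(j,m)$-bounded draft, $\Clean(j,m)$ produces a $(j,A_jm)$-bounded draft in which all pools of depth at least $j$ are empty.
All calls that it makes are applied to suitably bounded states.
\end{claim}

\begin{proof}
We use downward induction on $j$. There are no nodes of depth $c$, so the case $j=c$ is trivial.
By induction and Claim~\ref{cl:round}(c), the state is $(j+1,m_i)$-bounded before the call $\Clean(j+1,m_i)$, and $(j+1,A_{j+1}m_i)$-bounded after it.
So it is $(j+1,m^*)$-bounded at the end, where $m^*=A_{j+1}m_{T_j}$.
The pools of depth at least $j$ are then empty by the last two steps.

It remains to count the departures from a node of depth $j$.
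There were at most $m$ before the call.
At most $K_jm^*$ occur in Step~1 of each of the $T_j$ rounds of depth $j$.
All others are due to evictions. Charging these to landings as in Claim~\ref{cl:round}, there are at most $c^2bm^*$ of them.
The total is at most $(B+T_jK_j)m^*=A_jm$.
\end{proof}

Hence, for every outcome of the random draws, the algorithm produces a final draft.
Every discarded vertex is either lost or counted as a departure from its root.
So each tree has at most $A_0L$ discarded vertices that are not lost.

\paragraph{Lost vertices.}
The next claim is where the randomness is used.

\begin{claim}\label{cl:lost}
There is a constant $C$ such that, for every tree $R$ and every $r\ge1$, the probability that $R$ loses at least $r$ vertices is at most $(C/q)^r$.
\end{claim}

\begin{proof}
Number all rounds of the algorithm chronologically.
For a tree $S$ and a color $\gamma$, let $h(S,\gamma)$ be the vertex of $S$ that has color $\gamma$ in the initial draft, if there is one.
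A \emph{chain} for $(R,\gamma)$ is a sequence $(t_1,\pi_1),\dots,(t_\ell,\pi_\ell)$ of rounds $t_1>\dots>t_\ell$ and non-root nodes with the following property.
Let $S_0=R$, and let $S_i$ be the tree containing $\pi_i$.
Then each $\pi_i$ is a rival of a non-root node on the path of $h(S_{i-1},\gamma)$.
The chain is \emph{long} if, for some $j$, it contains at least $T_j$ rounds of depth $j$.
It \emph{occurs} if $\gamma$ lands in $\pi_i$ in round $t_i$ for all $i$.

The set of chains depends only on the initial draft.
There are at most $cb$ choices for each $\pi_i$ given $\pi_{i-1}$, and the number of rounds is constant.
So $(R,\gamma)$ has $O(1)$ chains.

Suppose $R$ loses a vertex of color $\gamma$ at the end of some call $\Clean(j,\cdot)$. We show that a long chain occurs.
During this call, say that $(S,\gamma)$ is \emph{active} if the vertex of $S$ that currently has color $\gamma$ is in a pool of depth at least $j$.
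We make two observations.
First, nothing is active at the end of Step~1 of any of the $T_j$ rounds of depth $j$, since the preceding call has emptied all deeper pools.
Second, a pair can become active only through an eviction from a non-root node, because vertices in shallower pools do not advance during the call.

The pair $(R,\gamma)$ is active at the end of the call.
So it became active by an eviction in a round $t_1$ that is not earlier than the last round of depth $j$.
This eviction was caused by $\gamma$ landing in some node $\pi_1$ in round $t_1$.
By Claim~\ref{cl:round}(b), $\pi_1$ is a rival of a non-root node on the path of $h(R,\gamma)$.
The landing shows that $(S_1,\gamma)$ was active at the beginning of round $t_1$.
If the call has a round of depth $j$ before $t_1$, we repeat the argument.
We find $(t_2,\pi_2)$ with $t_2<t_1$, where $t_2$ is not earlier than the last such round.
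Continuing in this way, we obtain an occurring chain that skips none of the $T_j$ rounds of depth $j$.

The set of colors present in a tree only shrinks, so the vertices lost by $R$ have distinct colors.
Fix $r$ distinct colors and a long chain for each of them.
From each chain keep only $T_j$ landings in rounds of one depth $j$.
Consider a kept landing of $\gamma$ in $\pi$ in a round $\Round(j,m)$.
By Claim~\ref{cl:round}(a), it must come from one of the first $m$ draws made for vertices of $V_\pi$ in that round.
Conditioned on everything before it, such a draw gives $\gamma$ with probability at most $2/(K_jm)$.
Different kept landings differ in their round or in their color, so they come from different draws.
We take a union bound over the indices of these draws and multiply the conditional probabilities.
Each kept landing then contributes a factor $2/K_j$, and each chain contributes $(2/K_j)^{T_j}=O(q^{-2})$.
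There are at most $q^r$ choices for the colors and $O(1)^r$ choices for the chains, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Give each tree its own independent supply of random numbers for the draws made in it.
Call two trees \emph{neighbors} if they contain a pair of rivals.
Neighboring trees contain vertices that are adjacent in $G^d$, so every tree has at most $q^{d+1}$ neighbors.

The algorithm splits into a constant number of phases: one for each class in Step~1 of a round, one for each Step~2, and one for each declaration of losses.
What happens to a tree in a phase depends only on its own random numbers and on the earlier history of itself and its neighbors.
Therefore the event that a tree loses at least $r$ vertices shares random variables with at most $q^{\kappa}$ other such events, for a constant $\kappa$ independent of $r$.

Let $r=\lceil\kappa\rceil+1$.
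Since $q$ is large, Claim~\ref{cl:lost} allows us to apply Theorem~\ref{thm:lll}.
The events can be checked by running the algorithm, which takes polynomial time.
We obtain a run in which every tree loses fewer than $r$ vertices.
Its result is a final draft with at most $A_0L+r=O(Lq^\eps)$ discarded vertices per tree.
\end{proof}

\section{Algorithms for Minor-Free Graphs}\label{sec:alg}

To apply Theorem~\ref{thm:main} we need a good fractional coloring. We obtain it from two known results.

\begin{theorem}[\cite{DHK}]\label{thm:dhk}
For every graph $H$, there is a polynomial-time algorithm that, given an $H$-minor-free graph $G$ and $\ell\ge2$, partitions $V(G)$ into $\ell$ sets such that deleting any one of them leaves a graph of treewidth $O(\ell)$.
\end{theorem}

\begin{theorem}[\cite{Jansen}]\label{thm:jansen}
Suppose an oracle approximates maximum-weight independent sets of a graph $F$ within a factor $\beta$, for arbitrary nonnegative weights.
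Then, for every $k\ge1$, a fractional coloring of $F$ of weight at most $(1+1/k)\beta\chi_f(F)$ can be computed in time polynomial in $k$ and the size of $F$.
\end{theorem}

The oracle we need is the version of Baker's technique~\cite{Baker} due to Dvo\v r\'ak and Lahiri~\cite{DL}.
We recall their argument to obtain the running time.

\begin{lemma}\label{lem:frac}
Given an $H$-minor-free graph $G$ and an integer $k\ge1$, a fractional coloring of $G^d$ of weight at most $(1+1/k)\chi_f(G^d)$ can be computed in time $2^{O(k)}n^{O(1)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:jansen}, and after multiplying $k$ by a constant, it suffices to approximate weighted independent sets of $G^d$ within a factor $1+1/k$.
Take the order from Theorem~\ref{thm:order} with $r=d$.
For each vertex $v$, fix a shortest path from $v$ to every vertex of $\WR_d[v]$.
Let $U(v)$ be the union of their vertex sets, so that $|U(v)|\le c(d+1)$.
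Apply Theorem~\ref{thm:dhk} with $\ell=c(d+1)(k+1)$.

For a part $Z$, let $X_Z=\{v\mid U(v)\cap Z=\emptyset\}$.
If two vertices of $X_Z$ are at distance at most $d$ in $G$, then their profiles have clashing entries.
The fixed paths to the common hub avoid $Z$, so the two vertices are at distance at most $d$ in $G-Z$ as well.
Hence $G^d$ and $(G-Z)^d$ induce the same graph on $X_Z$.

A maximum-weight subset of $X_Z$ with pairwise distances greater than $d$ in $G-Z$ can be found in time $2^{O(\ell)}n^{O(1)}$.
For this we use the standard dynamic program on a tree decomposition, which stores for each bag vertex its distance to the solution, capped at $d$.
See~\cite{KLP}; adding weights does not affect the states.
Each vertex lies outside $X_Z$ for at most $c(d+1)$ parts $Z$.
So for some part, $X_Z$ contains at least a $k/(k+1)$ fraction of the weight of an optimal solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
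For (a), apply Lemma~\ref{lem:frac} and round the result using Theorem~\ref{thm:main}.
For (b), apply Lemma~\ref{lem:frac} with $k=\lceil\sqrt q\rceil$.
If the weight exceeds $(1+1/k)q$, then $\chi(G^d)\ge\chi_f(G^d)>q$.
Otherwise the weight is at most $q+\sqrt q$, and we round.
\end{proof}

\section{Lower Bounds for Planar and $K_5$-Minor-Free Graphs}\label{sec:lower}

We prove Theorems~\ref{thm:gap} and~\ref{thm:hard} in two steps.
We first translate circuits into graphs, and then construct suitable circuits.

\subsection{From Circuits to Graphs}

A \emph{circuit} is an acyclic Boolean circuit with input gates, NOT gates and NOR gates of fan-in two.
Its underlying graph must be simple and planar, with all degrees between $1$ and $3$.
An \emph{assignment} gives a truth value to each gate.
It is an \emph{evaluation} if each non-input gate has the value computed from its inputs.

Given $q$, a \emph{demand function} assigns an integer $0\le w(g)\le q$ to each gate.
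For each wire from $a$ to $g$, we require that $w(a)+w(g)=q$ if $g$ is a NOT gate, and that $w(a)+w(g)\le q$ if $g$ is a NOR gate.

\begin{lemma}\label{lem:circuit}
For every $d\ge2$ there is a constant $\lambda$ with the following property.
From a circuit with demands one can construct a graph $G\in\CC_d$, in time polynomial in $q$ and the size of the circuit, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item If some random evaluation makes each gate $g$ true with probability $w(g)/q$, then $\chi_f(G^d)\le q+\lambda$.
\item If there are $q$ evaluations such that each gate $g$ is true in exactly $w(g)$ of them, then $\chi(G^d)\le q+\lambda$.
\item If $\chi(G^d)\le q+r$, then there are $q+r$ assignments such that each gate $g$ is true in exactly $w(g)$ of them and disagrees with its inputs in at most $2r$ of them.
\end{enumerate}
Moreover, $G^d$ has a clique of size $w(g)$ for every gate $g$.
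\end{lemma}

\begin{proof}
We define \emph{items} and sets of items called \emph{constraints}. Every gate is an item.
A NOT gate $g$ with input $a$ gives the constraint $\{a,g\}$.
A NOR gate $g$ with inputs $a,a'$ gives two new items $s,s'$ and the three constraints
\[\{a,s,g\},\qquad\{a',s',g\},\qquad\{s,s'\}.\]
We set $w(s)=q-w(a)-w(g)$ and $w(s')=q-w(a')-w(g)$.

The incidence graph $J$ of items and constraints has maximum degree at most $3$, and it is planar.
To see this, subdivide each wire by its constraint.
The two wires entering a NOR gate $g$ are consecutive around $g$, so the path through $s$, $\{s,s'\}$ and $s'$ can be drawn alongside them.
Let $J'$ be the graph on the items in which two items are adjacent if they share a constraint.
Since constraints have size at most $3$, the graph $J'$ is planar and has maximum degree at most $6$.

For $d\ge3$, replace each edge of $J'$ by a path of length $d-2$, and attach $w(x)$ pendant \emph{copies} to each item $x$.
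The resulting graph $G$ is planar.
For $d=2$, replace each item $x$ in $J$ by $w(x)$ \emph{copies} with the same neighbors as $x$.
Deleting each item of $J$ and making its neighbors a clique preserves planarity, and $G$ is a subgraph of a clique-sum of this planar graph with complete graphs on at most four vertices.
Hence $G$ is $K_5$-minor-free.

In both cases, two copies are adjacent in $G^d$ exactly when their items are equal or adjacent in $J'$.
For $d\ge3$, this is because $2+(d-2)\le d<2+2(d-2)$.
The other vertices induce a subgraph of $G^d$ of bounded degree, which can be colored with $\lambda$ separate colors.

An evaluation defines an independent set of $J'$.
It consists of the true gates, each $s$ for which $a$ and $g$ are false, and each $s'$ for which $a'$ and $g$ are false.
In (a), each item $x$ lies in this set with probability $w(x)/q$.
Choosing a uniformly random copy of each item in the set covers every copy with probability $1/q$.
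In (b), each item $x$ lies in exactly $w(x)$ of the $q$ sets, and we distribute the corresponding colors among its copies.

For (c), each color defines an assignment in which a gate is true if one of its copies has that color.
The constraints that correspond to wires have total demand $q$, so each of them misses exactly $r$ colors.
A color that appears in $\{a,g\}$ gives $a$ and $g$ opposite values.
Now let a color appear in both $\{a,s,g\}$ and $\{a',s',g\}$.
If it makes $g$ true, it makes $a$ and $a'$ false.
If it makes $g$ false, it makes $a$ or $a'$ true, since it cannot appear on both $s$ and $s'$.
\end{proof}

\subsection{Constructing the Gadget}

Let $k\ge3$ and $q=3^{k-1}$.
A \emph{trit} is a triple of parallel wires that encodes an element of $\ZZ_3$ by which of the wires is true.
We assemble circuits from constant-size \emph{boxes}.
Each box is drawn in a disk, with trits entering at the top and leaving at the bottom.
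Any Boolean function can be implemented in this way: draw a circuit from top to bottom, replace crossings by the standard planar crossover~\cite{Goldschlager}, and insert double negations to keep the degrees at most $3$.
There are four kinds of boxes, and each comes with a \emph{reference distribution}.
\begin{itemize}
\item A \emph{source} has three input gates, outputs them as a trit, and has a check gate that is true if exactly one of them is true. In the reference distribution the trit is uniform.
\item A \emph{linear box} has one or two incoming trits and one or two outgoing trits. Each output is a nonzero linear function of the inputs. In the reference distribution the inputs are independent and uniform. We use these boxes to copy, swap and combine trits.
\item An \emph{equality box} has a check gate that is true if its two incoming trits are equal. In the reference distribution they are equal and uniform.
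\item An \emph{inequality box} reverses the order of the three wires of its second incoming trit. The six wires then form three nested pairs, one for each value in $\ZZ_3$. Each pair is negated and fed to a NOR gate, which serves as a check gate and is true if both trits have that value. In the reference distribution the trits are uniform and different.
\end{itemize}
The demand of a gate is $q$ times the probability that it is true under the reference distribution of its box.
This is an integer because $9$ divides $q$.
Every wire of a trit is true with probability $1/3$, so adjacent boxes fit together and we obtain a demand function.
Check gates have demand $q$, except in inequality boxes, where they have demand $0$.
All other gates of an inequality box depend on only one trit.
Its demands are therefore the same for \emph{every} joint distribution of two uniform trits that are always different.

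Let $\one=(1,\dots,1)\in\ZZ_3^k$, and call a vector \emph{constant} if it is a multiple of $\one$.
Given a list of at most $3^k+8$ nonzero vectors in $\ZZ_3^k$, we construct a \emph{gadget} in a disk.
It has $k$ sources producing $x=(x_1,\dots,x_k)$.
For each vector $a$ of the list it has a \emph{port}, which is an outgoing trit carrying $\langle a,x\rangle$.
The ports appear on the boundary in the order of the list.

The bundle $x_1,\dots,x_k$ can be duplicated with $k$ copy boxes and $\binom k2$ swaps, where each swap involves two different variables.
Duplicating along a binary tree of depth $O(k)$ gives one bundle for each port.
If $a$ is not constant, we use $O(k^2)$ further swaps to bring two variables $x_i,x_j$ with $a_i\ne a_j$ to the front of its bundle.
We then compute $\langle a,x\rangle$ by adding one term at a time from the front.
The gadget has two properties.
\begin{enumerate}[label=(G.\arabic*),nosep]
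\item\label{g1} Each port depends on $O(k^3)$ boxes.
\item\label{g2} The inputs of each linear box are linearly independent forms in $x$. If no vector in the list is constant, they remain independent together with $\langle\one,x\rangle$.
\end{enumerate}
Property~\ref{g2} is clear for boxes whose inputs are single variables, as $k\ge3$.
Any other box receives a partial sum $f$ and a variable $x_l$ that has not yet been added, and these are independent.
If $a$ is not constant, suppose that $\beta f+\beta'x_l+\beta''\langle\one,x\rangle=0$.
The coefficients of $x_i$ and $x_j$ give $\beta=\beta''=0$, and then $\beta'=0$.

\begin{lemma}\label{lem:fourier}
Suppose a circuit containing the gadget has $q'=q+r$ assignments as in Lemma~\ref{lem:circuit}(c), where $1\le r\le q$.
Let $x^t\in\ZZ_3^k$ be the vector on the sources in the $t$-th assignment, defined arbitrarily if the encoding is invalid.
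Put $\zeta=e^{2\pi i/3}$ and $\widehat f(a)=\sum_t\zeta^{\langle a,x^t\rangle}$. Then:
\begin{enumerate}[label=(\alph*),nosep]
\item The port for $a$ carries $\langle a,x^t\rangle$ for all but $O(k^3r)$ indices $t$.
\item The sum of $|\widehat f(a)|^2$ over the vectors $a$ without a port is at least $3qq'-O(qk^6r^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each gate disagrees with its inputs in at most $2r$ assignments, and each check gate fails in at most $r$.
So (a) follows from~\ref{g1}.
Each of the three wires of a port is true in exactly $q/3$ assignments.
By (a), $\langle a,x^t\rangle$ thus takes each value $q/3\pm O(k^3r)$ times, and $|\widehat f(a)|=O(k^3r)$ for every $a$ with a port.
Let $n_x$ be the number of $t$ with $x^t=x$. Parseval's identity gives
\[\sum_{a\in\ZZ_3^k}|\widehat f(a)|^2=3^k\sum_xn_x^2\ge3^k\sum_xn_x=3qq'.\]
Subtracting the terms of the at most $3q$ vectors with a port proves (b).
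\end{proof}

\subsection{The Integrality Gap and \NP-Hardness}

Let $r=\lfloor\alpha_0\sqrt q/k^3\rfloor$, where $\alpha_0>0$ is a sufficiently small absolute constant.
Let $k$ be large enough that $r\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take a single gadget with a port for every nonzero vector, and let $G$ be the graph from Lemma~\ref{lem:circuit}.
If $x$ is uniform in $\ZZ_3^k$, then by~\ref{g2} every box sees its reference distribution.
Hence $q/3\le\chi_f(G^d)\le q+\lambda$.

Suppose $\chi(G^d)\le q+r$. Only the zero vector has no port, so Lemma~\ref{lem:fourier} gives
\[q'^2\ge3qq'-O(\alpha_0^2q^2).\]
But $q\le q'\le2q$ implies $3qq'-q'^2\ge q^2$, a contradiction for small $\alpha_0$.
Therefore $\chi(G^d)-\chi_f(G^d)>r-\lambda=\Omega(\sqrt q/\log^3q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix $k$. We reduce from \textsc{$3$-Coloring} on planar graphs of maximum degree $4$, which is \NP-hard~\cite{GJS}.
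Let $F$ be such a graph, embedded in the plane.

Replace every vertex $u$ of $F$ by a gadget with source vector $x_u$.
It has a port for every non-constant vector.
For each edge incident to $u$, it has two additional consecutive ports, for the non-constant vectors $e_1$ and $\one-e_1$.
For each edge $uv$, connect the two ports for $e_1$ to an equality box and the two ports for $\one-e_1$ to an inequality box.
We may choose the order of the ports freely, so these connections can be drawn along the edges of $F$ without crossings.
Let $G$ be the graph from Lemma~\ref{lem:circuit}. It is constructed in polynomial time.

Suppose first that $\varphi\colon V(F)\to\ZZ_3$ is a proper coloring.
For each of the $q$ vectors $y\in\ZZ_3^{k-1}$, evaluate the circuit with
\[x_u=\big(y_1,\dots,y_{k-1},\ \varphi(u)-y_1-\dots-y_{k-1}\big)\qquad\text{for all }u.\]
As $y$ varies, $x_u$ runs through the hyperplane $\langle\one,x\rangle=\varphi(u)$.
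By~\ref{g2}, all sources and linear boxes see their reference distributions.
The equality box of an edge $uv$ receives $y_1$ twice.
Its inequality box receives $\varphi(u)-y_1$ and $\varphi(v)-y_1$, which are uniform and different.
So all demands are met exactly, and $\chi(G^d)\le q+\lambda$.

Conversely, suppose $\chi(G^d)\le q+r$, and take the $q'=q+r$ assignments from Lemma~\ref{lem:circuit}(c).
Fix a vertex $u$. For $z\in\ZZ_3$, let $N_z$ be the number of assignments with $\langle\one,x_u^t\rangle=z$.
The vectors without a port are the three constant ones.
By Parseval's identity on $\ZZ_3$ and Lemma~\ref{lem:fourier}(b),
\[3q'\max_zN_z\ \ge\ 3\sum_zN_z^2\ =\sum_{a\text{ constant}}|\widehat f(a)|^2\ \ge\ 3qq'-O(\alpha_0^2q^2).\]
For small $\alpha_0$, some $z$ has $N_z\ge0.9q$. We set $\varphi(u)=z$.

Let $uv$ be an edge.
In all but $O(k^3r)$ assignments, its four ports carry the correct values, and its two boxes are evaluated correctly and pass their checks.
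In these assignments, $\langle\one,x_u^t\rangle\ne\langle\one,x_v^t\rangle$.
Since $2(q'-0.9q)+O(k^3r)<q'$, one of them also has $\langle\one,x_u^t\rangle=\varphi(u)$ and $\langle\one,x_v^t\rangle=\varphi(v)$.
Hence $\varphi$ is a proper $3$-coloring of $F$.

It is thus \NP-hard to distinguish $\chi(G^d)\le q+\lambda$ from $\chi(G^d)>q+r$.
For large $k$ this proves the theorem, with $q+\lambda$ as the fixed number of colors.
\end{proof}

\section{Conclusion}

In every class of bounded expansion, the chromatic number of a fixed power exceeds its fractional relaxation $Q$ by at most $Q^{1/2+o(1)}$.
On minor-free graphs this gives an approximation scheme.
For planar graphs with $d\ge3$, and for $K_5$-minor-free graphs with $d=2$, the exponent $1/2$ is optimal both for the integrality gap and, unless $\textsf{P}=\NP$, for approximation.

Our bounds still differ by a factor $Q^{o(1)}$.
The sampling step loses only logarithmic factors, and the rest of the loss in the upper bound comes from Lemma~\ref{lem:repair}.
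Is the true error $\sqrt Q$ up to a polylogarithmic factor?
Our lower bounds also leave out squares of planar graphs, since the construction for $d=2$ uses many vertices with the same three neighbors.
More generally, which minor-closed classes admit a constant additive error for squares?

Finally, we have not addressed the running time of exact algorithms, which was left open in~\cite{AMNS}.
Theorem~\ref{thm:hard} shows that some superpolynomial cost is to be expected for every additive error below $q^{1/2-\eps}$.
It would be interesting to know how the best running time changes as the permitted error grows from zero to this threshold.

\end{document}
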